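# Planar graphs of girth five can be 4-recoloured in polynomially many steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartier, Bousquet, Feghali, Heinrich, Moore and Pierron proved that the 4-recolouring graph of a planar graph of girth five is connected. Their proof gives no subexponential bound on its diameter. We prove that the diameter is polynomial. We also prove connectivity and polynomial diameter on the projective plane, and determine the only obstruction on the torus and the Klein bottle.

## 1. Introduction

The *recolouring graph* $R_k(G)$ has the proper $k$-colourings of $G$ as its vertices. Two colourings are adjacent if they differ at exactly one vertex.

**Previous results.** Bartier et al. [1] proved that $R_4(G)$ is connected for every planar graph $G$ of girth at least five. Four colours are necessary. They record the diameter only as finite, and to my knowledge no subexponential bound has been proved since; the recent overview in [14] also lists only connectivity. Polynomial bounds on the diameter are known under stronger hypotheses:

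- $O(n^3)$ for planar graphs of girth at least six, by Bousquet and Heinrich [3];
- $n(\log n)^{O(1)}$ for planar graphs of girth at least seven, or of girth five with five colours, by Feghali [7];
- $O(n)$ for planar graphs of girth five with six colours, by Cranston [5];
- $O(n^2)$, later $O(n)$, for the non-frozen 4-colourings of connected graphs of maximum degree three [8, 2].

**New results.** Our main result needs none of these extra hypotheses.

**Theorem 1.** *There is an absolute constant $\kappa$ such that, for every planar or projective-planar graph $G$ of girth at least five with $n\ge2$ vertices, $R_4(G)$ is connected and has diameter at most $n^\kappa$.*

A *frozen cubic subgraph* of a 4-coloured graph is a nonempty 3-regular subgraph in which every closed neighbourhood contains all four colours. Its vertices can never be recoloured. Such subgraphs occur in hexagonal tilings of the torus, so Theorem 1 does not hold there. The general statement is as follows.

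**Theorem 2.** *For every $g\ge0$ there is a constant $\kappa=\kappa(g)$ such that the following holds for every graph $G$ of girth at least five and Euler genus at most $g$ with $n\ge2$ vertices.*

*(a) Every component of $R_4(G)$ that contains a 3-colouring has diameter at most $n^\kappa$.*

*(b) If $g\le2$, the 4-colourings without a frozen cubic subgraph form a single component of $R_4(G)$, of diameter at most $n^\kappa$.*

Theorem 1 follows from part (b). A frozen cubic subgraph has no 5-cycle, since the vertices of such a cycle would need five distinct colours. By Euler's formula, a cubic graph of girth at least six has Euler genus at least two.

The exponent we obtain is large, and we do not optimise it.

**Method.** The proof in [1] removes one configuration at a time, and each removal can multiply the length of the recolouring sequence by a constant. We remove many configurations at once, so that $O(\log n)$ rounds suffice. This layering principle was used in [4, 6]. Two difficulties arise here.

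1. Large patches of pentagonal tilings contain none of the configurations of [1]. We introduce new configurations (Section 3) and analyse the equality case of the discharging argument (Section 4).
2. A large patch of the hexagonal tiling can be coloured so that nothing inside it can move. We therefore measure progress by counting only the vertices of degree at least four and their neighbours (Section 5).

The pentagon configuration, the propagation of frozen vertices, and the argument that frees a vertex of degree five come from [1]. Passing freedom along a path, and spreading it to a well-separated set of vertices, are ideas from [8, 2].

We use three published results.

**(T1)** Every graph of girth at least five and Euler genus at most two is 3-colourable. This is Grötzsch's theorem together with its extensions in [13, 12].

**(T2)** For every $g$ and $\delta>0$ there is an $r$ with the following property. Every graph of Euler genus at most $g$ with at most $N$ vertices has a set of at most $\delta N$ vertices whose removal leaves components of order at most $r$. This is the standard consequence of the separator theorems [10, 9].

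**(T3)** Euler genus is additive over components, and a connected graph has a cellular embedding attaining its Euler genus [11].

## 2. Preliminaries

From now on, all graphs have girth at least five. A *colouring* is a proper colouring with colours $1,2,3,4$, and a *move* recolours one vertex. A vertex is *small* if its degree is at most three, and *big* otherwise.

In a given colouring, a vertex is *free* if it can be recoloured, and *locked* otherwise. A set is *locked* if all its vertices are locked, and *unlocked* otherwise. A path $uvw$ whose ends have the same colour is a *monochromatic angle at $v$*.

**(F1)** A locked small vertex has degree three. It becomes free when one of its neighbours is recoloured.

**(F2)** Let $A$ be a connected unlocked set of small vertices. Any prescribed vertex of $A$ can be made free by moves in $A$, recolouring each vertex at most once. To do this, apply (F1) along a shortest path in $A$ from a nearest free vertex.

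**(F3)** If the locked neighbours of $v$ use at most two colours, then $v$ can be made free by recolouring neighbours. Choose a colour absent from $v$ and its locked neighbours, and recolour every neighbour having that colour. These neighbours are free and pairwise non-adjacent.

**(F4)** Every coloured 5-cycle contains a monochromatic angle. This angle cannot be at a locked small vertex.

## 3. Engines

### 3.1 Definition and lifting

Let $S$ be a set of vertices of a graph $T$, and let $N(S)$ be its set of outside neighbours. Degrees always refer to $T$. A *boundary condition* is any map $\omega:N(S)\to\{1,2,3,4\}$. It gives each $v\in S$ the list $L(v)$ of colours absent from its outside neighbours. An *$\omega$-colouring* is a colouring of $T[S]$ from these lists. Two $\omega$-colourings are *equivalent* if they are joined by moves in $S$.

An *engine* is a set $S$ together with, for each $\omega$, a family of *running* $\omega$-colourings. This family must be closed under equivalence and satisfy two conditions.

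**(E1)** If $\omega$ and $\omega'$ differ at one vertex, every running $\omega$-colouring is equivalent to one that is also a running $\omega'$-colouring.

**(E2)** If $\omega$ avoids colour 4, every running $\omega$-colouring is equivalent to every $\omega$-colouring that avoids colour 4.

When checking (E1), we write $q$ for the vertex where the boundary conditions differ, and put $a=\omega(q)$ and $b=\omega'(q)$.

A single vertex of degree at most two is an engine, with every colouring running. All our engines are connected and have at most ten vertices, each of degree at most five. Put $K=50\cdot4^{10}$.

**Lemma 3.** *Let $U$ be a union of pairwise disjoint, non-adjacent engines, all running in a colouring $\varphi$ of $T$. Suppose a sequence of moves in $T-U$ starts at $\varphi|_{T-U}$ and recolours each vertex at most $M$ times. Then it extends to a sequence in $T$ that recolours each vertex at most $KM$ times and leaves all the engines running.*

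*If the sequence in $T-U$ ends at $\beta|_{T-U}$, where $\beta$ is a colouring of $T$ avoiding colour 4, then $\beta$ can be reached with at most $K$ further recolourings per vertex.*

*Proof.* Before each move of a vertex $q$, apply (E1) in every engine adjacent to $q$. This takes at most $4^{10}$ moves per engine, and different engines do not interfere. Each engine has at most 50 outside neighbours. At the end, apply (E2). ∎

### 3.2 Links

A *link* is a path $xyz$ of vertices of degree three. By the girth assumption, an outside vertex has at most one neighbour in a link. We have $|L(y)|=3$ and $|L(x)|,|L(z)|\ge2$. Call a boundary condition *tight* if $L(x)$ and $L(z)$ are distinct 2-subsets of $L(y)$.

**Lemma 4.** *Let $xyz$ be a link, and let $\omega,\omega'$ differ only at $q$.*

*(a) All unlocked $\omega$-colourings are equivalent. A locked one exists exactly when $\omega$ is tight. It is then unique, and gives $y$ the common colour of $L(x)$ and $L(z)$.*

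*(b) Every unlocked $\omega$-colouring is equivalent to one that is also an $\omega'$-colouring. Unless both conditions are tight, this colouring can be chosen unlocked for $\omega'$.*

*(c) If both conditions are tight, then $q$ is adjacent to $x$ or $z$, and the outside neighbour of $y$ has neither of the colours $a,b$.*

*Proof.* (a) Every colour of $L(y)$ extends to the link, and colourings that agree on $y$ are equivalent. After adjusting $x$ and $z$, we can move $y$ from $s$ to $t$ unless $L(x)$ or $L(z)$ equals $\{s,t\}$. So the possible transitions form a triangle minus at most two edges. Two edges are missing exactly in the tight case. The isolated colour then gives a single, locked colouring.

(b) At least two colourings are valid for both conditions. If $q$ is adjacent to $y$, there are two choices for $y$. If $q$ is adjacent to an end, colour that end first, which again leaves at least two choices for $y$. Every such choice extends. By (a), at most one of these colourings is locked for each tight condition. The claim follows.

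(c) Tightness implies $L(y)=L(x)\cup L(z)$, so $q$ is not adjacent to $y$. Say $q$ is adjacent to $x$, and let $s$ be the colour of the other outside neighbour of $x$. Then $s\notin\{a,b\}$. The colour missing from $L(y)$ lies in $\{a,s\}\cap\{b,s\}=\{s\}$. ∎

### 3.3 Brooms

A *broom* is an induced tree consisting of:

- a *centre* $c$, which has no neighbours outside the broom;
- at most three small neighbours of $c$, called *bristles*;
- at most two links, each with its middle vertex adjacent to $c$.

**Lemma 5.** *A broom is an engine, and it is running whenever its centre is free.*

*Proof.* Given $\omega$, form a graph $\Gamma$ on the four colours by joining $s$ and $t$ unless some bristle has list $\{s,t\}$. This is $K_4$ minus at most three edges. So it is connected, apart from possibly one isolated colour.

Call a colouring *good* if the colour of $c$ is not isolated in $\Gamma$ and all links are unlocked. Declare a colouring running if it is equivalent to a good one.

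Good colourings that agree on $c$ are equivalent by Lemma 4(a). We can also move $c$ along any edge $st$ of $\Gamma$ and remain good. To do so, first give each bristle a colour outside $\{s,t\}$, and adjust the links by Lemma 4(b),(c). Hence all good colourings are equivalent, and they give $c$ every non-isolated colour.

Suppose $c$ is free. Choose a move of $c$, adjust the unlocked links as above, and make the move. The locked links become unlocked by (F1), so the result is good. This proves the last assertion. It also proves (E2), since $c$ is free when colour 4 is unused.

For (E1), note that $q$ is adjacent to at most one bristle. If a colour is isolated for $\omega$ or $\omega'$, there are three bristles. That colour is then the unique common colour of the lists of two bristles not adjacent to $q$. Thus one of $a,b$ is isolated for neither condition.

Reach a good colouring in which $c$ has this colour. Give the bristle adjacent to $q$, if any, a colour in its list other than $a,b$. By Lemma 4(b),(c), make each link valid and unlocked for $\omega'$. The result is good for $\omega'$. ∎

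### 3.4 Pentagons and dominoes

A *pentagon* is a 5-cycle with four vertices of degree three and one of degree three or four. A *domino* is an induced subgraph formed by two 5-cycles that meet exactly in an edge $uv$, where $u,v$ have degree four and the other six vertices have degree three.

**Lemma 6.** *Pentagons and dominoes are engines, with the unlocked colourings as the running ones.*

*Proof.* View the configuration as an edge $uv$ with one or two *arms*. An arm is a link $xyz$ with $x$ adjacent to $u$ and $z$ adjacent to $v$. In a domino, $|L(u)|=|L(v)|=3$. In a pentagon, one of these lists has size three and the other has size two or three.

**The pair graph.** Let $E$ be the graph of pairs $(i,j)\in L(u)\times L(v)$ with $i\ne j$, where pairs are adjacent if they differ in one coordinate. There are four possibilities.

| Lists of $u,v$ | The graph $E$ |
|---|---|
| sizes 2 and 3, nested | a path on four vertices |
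| sizes 2 and 3, not nested | a 5-cycle with a chord |
| equal, of size 3 | a 6-cycle |
| distinct, of size 3 | a wheel with four spokes and two opposite rim edges subdivided |

The second graph is 2-edge-connected, and the unsubdivided wheel is 3-edge-connected. Therefore $E$ stays connected if, for each arm, we delete at most one edge that lies in a triangle.

**Locked arms.** Fix an arm. Let $p_1,p_2,p_3$ be the colours of the neighbours of $x,y,z$ outside the configuration. The pair $(i,j)$ is tight for this arm exactly when $\{i,p_1\}$ and $\{j,p_3\}$ are distinct 2-sets containing $p_2$. This gives the following cases, where $w$ is the common colour in Lemma 4(a).

| Type | Condition | Tight pairs | Locked colouring of $xyz$ |
|---|---|---|---|
| $0$ | $p_1=p_2=p_3$ | $i,j\ne p_2$ | $(j,w,i)$ |
| $u$ | $p_1=p_2\ne p_3$ | $j=p_2$, $i\notin\{p_2,p_3\}$ | $(p_3,w,i)$ |
| $v$ | $p_1\ne p_2=p_3$ | $i=p_2$, $j\notin\{p_1,p_2\}$ | $(j,w,p_1)$ |

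Other arms have no tight pair. Call an arm *dangerous* if it has type $u$ with $p_3\in L(u)$, or type $v$ with $p_1\in L(v)$. Call a colouring *good* if every dangerous arm is unlocked.

A dangerous arm has at most two tight pairs in $E$. If it has two, they form an edge, which we call its *exceptional edge*. This edge lies in a triangle: for type $u$, the third pair is $(p_3,p_2)$.

From a good colouring we can traverse any non-exceptional edge of $E$ and remain good. Indeed, the table shows that a locked non-dangerous arm blocks no move in $E$, and the move unlocks it. Unlocked arms are adjusted by Lemma 4(b). Consequently:

$$\text{From a good colouring we can reach a good colouring with any pair of }E\text{ on }uv. \tag{1}$$

In particular, good colourings are unlocked.

**Every unlocked colouring is equivalent to a good one.** If all arms are locked, then $u$ or $v$ is free, and moving it unlocks all arms. Otherwise, if the colouring is not good, one arm is locked and dangerous, and the other is unlocked. By symmetry, the locked arm has type $u$, so it blocks no move of $v$.

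Since $|L(v)|=3$, some edge of $E$ at the current pair changes $v$. If this edge is exceptional for the unlocked arm, its triangle supplies another edge changing $v$. So we can traverse such an edge that is not exceptional for the unlocked arm, adjusting that arm by Lemma 4(b). The locked arm becomes unlocked, and the result is good.

**Proof of (E1).** The vertex $q$ has at most one neighbour on each 5-cycle. Suppose first that $q$ is adjacent to $u$; the case of $v$ is symmetric. Then $q$ has no other neighbour in the configuration.

Choose a pair $(i,j)$ valid for both conditions, with $j\ne p_2$ for every arm of type $u$. If $u$ has one outside neighbour, choose $j$ first. This is possible because $|L(v)|$ exceeds the number of arms, and two colours are valid for $u$ under both conditions. If $u$ has two outside neighbours, choose $i$ first. There is then only one arm, and $|L(v)|=3$.

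By (1), reach a good colouring with this pair. It is good for $\omega'$ too: arms of type $u$ are unlocked, and $L(v)$ has not changed.

Now suppose that $q$ has neighbours only in arms. For each such arm, exclude at most two pairs, as follows.

- For type $u$ or $v$, exclude its tight pairs.
- For type $0$, exclude the tight pairs whose locked colouring gives colour $b$ to the neighbour of $q$.

The graph $E$ has at least four vertices, and at least six if there are two arms. So by (1) we can reach a pair that is not excluded.

If an arm adjacent to $q$ is now locked, it has type $0$. Its colouring is valid for $\omega'$, and is unlocked for $\omega'$ by (F1). If the arm is unlocked, its two boundary conditions are not both tight. For type $0$ this follows from Lemma 4(c), since $p_2=a$; otherwise the chosen pair is not tight. Lemma 4(b) then makes the arm valid and unlocked for $\omega'$. This proves (E1).

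**Proof of (E2).** Let $\omega$ and $\beta$ avoid colour 4. By (1), reach the pair $(\beta(u),\beta(v))$. Suppose this pair is tight for an arm. The lists of its ends are then $\{4,\beta(x)\}$ and $\{4,\beta(z)\}$, and their union is $L(y)$. This forces $\beta(y)=4$, a contradiction. Hence Lemma 4(a) lets us recolour every arm to $\beta$. ∎

### 3.5 Stars

A *dimer* is an edge whose ends have degree three. Its two lists have size at least two. If they are the same 2-set, both of its colourings are locked. Otherwise all its colourings are equivalent and unlocked: either one list has a colour missing from the other, or the lists are equal 3-sets.

A *star* is an induced tree consisting of a centre $c$ of degree four and four dimers $x_iy_i$, with each *root* $x_i$ adjacent to $c$. Declare a colouring running if it is equivalent to one with at most one locked dimer.

Given $\omega$, the dimer $x_iy_i$ is locked exactly when $c$ and the outside neighbour of $x_i$ carry the same two distinct colours as the outside neighbours of $y_i$. This happens for at most one colour of $c$, called the *critical colour* of the dimer.

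**Lemma 7.** *A star is an engine.*

*Proof.* Call a colour *good* if it is critical for at most one dimer. We first show that all colourings giving $c$ a good colour are equivalent.

With $c$ fixed, unlocked dimers can be recoloured at will. Suppose $x_iy_i$ is the only locked dimer, and let $p$ be the colour of the outside neighbour of $x_i$. Move the other roots off $p$ and recolour $c$ with $p$. The dimer is now unlocked, so we can exchange its two colours and then move $c$ back. Thus colourings giving $c$ the same good colour are equivalent.

Given two good colours, we can colour the dimers compatibly with both, by colouring each root first. This proves the claim.

For (E2), colour 4 is critical for no dimer. In a colouring avoiding 4, we can move $c$ to this good colour.

For (E1), we show that some colour is good for both $\omega$ and $\omega'$. Otherwise, two colours are each critical for exactly two dimers under $\omega$, and the other two colours have this property under $\omega'$. Every critical colour changes, so $q$ has a neighbour in every dimer. It is adjacent to at most one root, and hence to at least three vertices $y_i$.

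For such an $i$, let $s$ be the colour of the other outside neighbour of $y_i$, and let $p$ be that of the outside neighbour of $x_i$. Then $p\in\{a,s\}\cap\{b,s\}$, so $p=s$. The critical colour under $\omega$ is therefore $a$. Thus $a$ is critical for three dimers, a contradiction.

Give $c$ a colour that is good for both conditions. Colour each dimer compatibly with both, starting with the neighbour of $q$ if there is one. The resulting colouring is reachable and is running for $\omega'$. ∎

## 4. Where engines can be found

A vertex is *deep* if it and all its neighbours are small. Let $Y(T)$ be the set of vertices that are not deep, that is, the big vertices and their neighbours. The closed neighbourhood of a deep vertex is a broom without links.

A *trigger* is a vertex of one of the following kinds:

- a vertex of degree at most two;
- a vertex of a pentagon or a domino;
- the centre of a broom, in particular a deep vertex;
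- a neighbour of a deep vertex.

If a trigger is free, some engine containing it is running. For the last kind, this follows from (F2) and Lemma 5.

**Proposition 8.** *There is an absolute constant $C\ge1$ with the following property. Let $T$ have Euler genus at most $g$, and put $\gamma=\max(0,g-2)$. Let $Z\subseteq V(T)$, and let $\mathcal C$ be the set of colourings reachable from a given colouring by moves outside $Z$. Suppose that*

*(i) every trigger has the same colour throughout $\mathcal C$;*

*(ii) no star contained in $Y(T)\setminus Z$ is running in any colouring of $\mathcal C$.*

*Then $|Y(T)|\le C(|Z|+\gamma)$.*

The proof occupies the rest of this section.

Call the vertices of $Z$ *pinned*. A vertex is *frozen* if its colour is constant on $\mathcal C$, and *loose* otherwise. An unpinned frozen vertex is locked throughout $\mathcal C$. So, by (i), unpinned small vertices have degree three. By (F1):

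$$\text{An unpinned small vertex with a loose neighbour is loose.} \tag{2}$$

### 4.1 Discharging

Discard the components with no big vertex. Embed each remaining component cellularly, attaining its Euler genus. Every face has length at least five, and every 5-face is bounded by a cycle.

Give each vertex $v$ charge $2d(v)-6$, and each face $f$ charge $\ell(f)-6$. By Euler's formula and (T3), the total is at most $6\gamma$.

Each big vertex $v$ sends charge to each incident 5-face $f$ as follows.

**(R1)** If $v$ and its two neighbours on $f$ are all frozen, then $v$ sends $1$ if these neighbours have the same colour, and $0$ otherwise.

**(R2)** In all other cases, $v$ sends $1$ if it is the only big vertex of $f$, and $1/2$ otherwise.

**Faces.** We claim that a 5-face with no pinned small vertex receives at least $1$. If all its vertices are frozen, this follows from (F4) and (R1).

Otherwise it has a loose vertex. By (i), it is not a pentagon, so it has a big vertex. If it has exactly one, then (2) shows that its small vertices are all loose, and (R2) gives it $1$. If it has at least two, follow its boundary in both directions from a loose vertex. By (2), at least two of its big vertices are loose or have a loose neighbour on the face. Each sends $1/2$.

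**Vertices.** A vertex of degree $d\ge6$ ends with charge at least $d-6$. Call a big vertex *ordinary* if it is unpinned and its incident 5-faces contain no pinned small vertex. At most $13|Z|$ big vertices are not ordinary.

Let $v$ be ordinary. A face receiving $1$ from $v$ is *full at $v$*. It has *frozen type* if (R1) applies, and *loose type* if (R2) applies. In a face of loose type, the four vertices other than $v$ are loose and have degree three. Consecutive full faces share a neighbour of $v$, so they have the same type.

*Degree four.* No face at $v$ has loose type, since it would be a pentagon with a loose vertex. Suppose a face has frozen type. Then $v$ is always locked and has two frozen neighbours of the same colour. Its other two neighbours must always carry the two remaining colours, so they are frozen too. Hence $v$ sends only $1$ in total. If no face is full, $v$ sends at most $4\cdot\frac12$. Its final charge is nonnegative.

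*Degree five.* The same reasoning, now with three frozen neighbours of one colour, gives:

$$\text{If two consecutive full faces at }v\text{ have frozen type, no other face is full at }v. \tag{3}$$

We claim that $v$ has at most three full faces. Otherwise, by (3), it has four consecutive faces of loose type. Write them as $v\,u_{i-1}z_iz_i'u_i$ for $1\le i\le4$. By the girth assumption, their thirteen small vertices are distinct and form a path $P$. The vertices $z_i,z_i'$ are loose, so they are not deep, and their third neighbours are big. It follows that $P$ is induced.

Thus $v$ is the centre of a broom with bristles $u_0,u_2,u_4$ and links $z_1'u_1z_2$ and $z_3'u_3z_4$. By (i), $v$ is locked throughout $\mathcal C$.

If the four small vertices of one of these faces are locked, (F4) gives a monochromatic angle at $v$. As $v$ is locked, this happens for at most two of the faces in any colouring of $\mathcal C$. We can therefore apply (F2) on the subpath from $u_0$ to $u_3$ to make $u_0$ free. Next, apply it on the subpath from $u_1$ to $u_4$ to make $u_4$ free. The vertex $u_0$ stays free.

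If the subpath from $u_1$ to $u_3$ is now locked, then $u_1,u_2,u_3$ have the same colour. Otherwise, make $u_2$ free by moves in this subpath, which keeps $u_0,u_4$ free. In both cases (F3) makes $v$ free, a contradiction. So $v$ sends at most $3+2\cdot\frac12=4$, and its final charge is nonnegative.

**Reduction to the equality case.** Only $O(|Z|)$ vertices and faces have negative final charge, and each has charge at least $-6$. Thus the absolute values of all final charges sum to $O(|Z|+\gamma)$.

Let $X$ consist of the pinned vertices, the vertices of nonzero final charge, and the vertices on faces of nonzero final charge. All charges are multiples of $1/2$. A vertex of degree $d\ge7$ has final charge at least $d/7$, and a face of length $\ell\ge7$ has final charge at least $\ell/7$. Consequently

$$\sum_{x\in X}d(x)=O(|Z|+\gamma).$$

Vertices outside $X$ have degree at most six. It therefore suffices to show that every big vertex is within some absolute distance $\rho$ of $X$.

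### 4.2 The equality case

Suppose a big vertex $v_0$ is at distance more than $\rho$ from $X$, where $\rho$ is a sufficiently large absolute constant. The assertions below concern vertices near $v_0$. Formally, each is proved in a ball about $v_0$ whose radius is smaller, by an absolute constant, than that used for the preceding assertion.

In this ball all vertices are unpinned, all final charges are zero, and all faces are bounded by cycles of length five or six.

**Step 1: the charge sent by big vertices.** Section 4.1 shows that every face at a big vertex is a 5-face receiving at least $1/2$ from it. More precisely:

- A vertex of degree four sends $1/2$ to each face, always by (R2).
- A vertex of degree five has exactly three full faces. Two are consecutive, and by (3) any two consecutive full faces have loose type.
- A vertex of degree six has six full faces. They have loose type, since a locked vertex cannot have a monochromatic neighbourhood.

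**Step 2: no two vertices of degree four are adjacent.** Suppose $u,v$ are adjacent and have degree four. Each face at $uv$ already receives $1$ from $u$ and $v$, so its other vertices have degree three. Write the two faces as $uxyzv$ and $ux'y'z'v$. Since (R2) applies at $u$, one of $x,u,v$ is loose. By (2), $x$ is loose.

By the girth assumption, the two links are disjoint, and the only possible edge between them is $yy'$. If this edge is absent, we have a domino. If it is present, $uxyy'x'$ is a pentagon. In either case $x$ is a loose trigger, contradicting (i).

**Step 3: every big vertex has degree four.** Suppose $v$ has degree five or six. Take two consecutive faces of loose type, sharing the edge $vu$. Let $z',z''$ be the other neighbours of $u$. They are loose and hence not deep, so their neighbours $x',x''$ off these faces are big. The third face at $u$ is therefore the 5-face $x'z'uz''x''$. In particular, $x'$ and $x''$ are adjacent.

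Let $z$ be the neighbour of $z'$ other than $u,x'$. It lies on one of our two faces of loose type, and its neighbour $x$ off that face is also big. The two faces at the edge $x'z'$ contain the loose vertex $z'$. Each also contains a big vertex other than $x'$, namely $x''$ or $x$. So neither is full at $x'$.

If $d(x')\ge5$, Step 1 now forces $d(x')=5$, with the three remaining faces full and of loose type. But one of these contains the big vertex $x''$. Hence $d(x')=4$, and likewise $d(x'')=4$. This contradicts Step 2.

We have shown:

$$\text{Every face containing a big vertex has cyclic degree sequence }(4,3,4,3,3). \tag{4}$$

**Step 4: a neighbour of a big vertex has at most one small neighbour.** Suppose $u_1$ has a big neighbour $c_1$ and two small neighbours. By (4), the face through $u_1$ and its two small neighbours contains only small vertices. Write it as $f=u_1\dots u_\ell$, where $\ell\in\{5,6\}$.

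Apply (4) successively around $f$. The face across $u_iu_{i+1}$ has the form $c_iu_iu_{i+1}c_{i+1}w_i$, where every $c_i$ has degree four. Each $c_i$ is the centre of a broom with link $u_{i-1}u_iu_{i+1}$ and three bristles. Thus all the $c_i$ are frozen. It follows that $V(f)$ is locked either in every colouring of $\mathcal C$ or in none.

Suppose it is never locked. Its vertices are then loose, so $f$ is not a pentagon and $\ell=6$. Also $c_1\ne c_4$, since otherwise $c_1u_1u_2u_3u_4$ is a pentagon. Hence $u_1$ is the only neighbour of $c_1$ on $f$.

By (F2), we can always recolour $u_1$ using only moves on $f$. Since $c_1$ is frozen, its other three neighbours must therefore always have three distinct colours. None of them can ever move. So (R1) applies at $c_1$, contradicting Step 1.

Suppose instead that $V(f)$ is locked. Vertices at distance at most two on $f$ have different colours. Hence $\ell=6$, and at least two opposite pairs are monochromatic. Relabel so that these are $u_1,u_4$ and $u_2,u_5$.

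The triples $u_1u_2u_3$, $u_2u_3u_4$ and $u_3u_4u_5$ use the same three colours. Thus $c_2,c_3,c_4$ all have the fourth colour, and $w_2,w_3$ are free. By (F3), $c_3$ can be recoloured. This is again a contradiction.

**Step 5: every big vertex is the centre of a star.** Let $c$ be big. By (4), exactly four of its eight vertices at distance two are small. By Step 4, each neighbour of $c$ has exactly one small neighbour. That neighbour is itself adjacent to a big vertex, by (4), so it has no further small neighbour.

The neighbours of $c$ therefore lie in four distinct dimers, each a component of the subgraph induced by the small vertices. Together with $c$, these dimers form a star in $Y(T)\setminus Z$. By (ii), at least two of them are locked in every colouring of $\mathcal C$.

Each face as in (4) meets two dimers, and both are adjacent to both of its big vertices.

**Step 6: no such face meets two locked dimers.** Fix a colouring of $\mathcal C$. Call a big vertex *saturated* if it and its four dimers are locked. A saturated vertex has at most one monochromatic angle.

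Suppose two locked dimers at $c$ have roots of the same colour. We claim that $c$ is saturated. By (F2), unlocked dimers can be adjusted to let $c$ move to any colour absent from the locked roots.

If exactly two dimers are locked, two new colours are available for $c$. One of them is critical for at most one dimer, contradicting (ii). If at least three dimers are locked, every new colour is critical for at most one dimer, so none can be available. This requires three colours on the locked roots, and hence four locked dimers. The claim follows.

Together with (F4), this gives:

$$\text{A face meeting two locked dimers has a monochromatic angle at a saturated vertex.} \tag{5}$$

It remains to exclude a saturated vertex $c_0$. Choose a dimer $D$ at $c_0$ whose root lies in no monochromatic angle at $c_0$. Let $c_0,c_1,c_2,c_3$ be the four big neighbours of $D$ in cyclic order. Let $f_i$ be the face incident with $D$ between $c_i$ and $c_{i+1}$, with indices modulo four.

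Both $f_0$ and $f_3$ meet two locked dimers, and their angles at $c_0$ are not monochromatic. By (5), $c_1$ and $c_3$ are saturated, with their monochromatic angles on $f_0$ and $f_3$ respectively. Now $f_1$ and $f_2$ also meet two locked dimers. By (5), $c_2$ is saturated and has a monochromatic angle on both, which is impossible.

**Step 7: the contradiction.** By Steps 5 and 6, in every colouring of $\mathcal C$, the locked dimers at each big vertex form exactly one of its two opposite pairs.

Only two roots at $v_0$ lie in locked dimers, so we can recolour $v_0$ by moves in its star. Its two locked dimers become unlocked, and its other two must become locked. Every dimer not adjacent to $v_0$ keeps its status.

There are four distinct big vertices at distance two from $v_0$. A fixed dimer at $v_0$ has only three big neighbours besides $v_0$, so one of these four vertices, say $c$, is not adjacent to it. Thus some, but not all, of the dimers at $c$ are adjacent to $v_0$.

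The set of locked dimers at $c$ has therefore changed, but has not been replaced by its complement. This is impossible, since the two opposite pairs are complementary. Proposition 8 follows. ∎

## 5. Proof of Theorem 2

Fix a colouring $\beta$ of $G$ that avoids colour 4. For part (a), take the given 3-colouring, renaming the colours if necessary. For part (b), use (T1).

Call $(T,\varphi)$ *admissible* if $T$ is an induced subgraph of $G$ and $\varphi$ is a colouring of $T$ with no frozen cubic subgraph. If $g>2$, also require that $\varphi$ be connected to $\beta|_T$ in $R_4(T)$. Admissibility is preserved by deleting vertices. It is also preserved by moves, since moves are reversible and a frozen cubic subgraph can never change.

Let $m(T,\varphi)$ be the least $M$ such that $\varphi$ can be transformed into $\beta|_T$ with each vertex recoloured at most $M$ times. Put $m=\infty$ if there is no such transformation, and $m=0$ if $T$ is empty.

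**Lemma 9.** *There are constants $\varepsilon>0$ and $K'\ge1$, depending only on $g$, with the following property. For every admissible $(T,\varphi)$ there is an admissible $(T',\varphi')$ such that*

$$m(T,\varphi)\le K'\bigl(m(T',\varphi')+n\bigr),$$

*and either $T'$ is empty, or $Y(T)\neq\emptyset$ and $|Y(T')|\le(1-\varepsilon)|Y(T)|$.*

*Proof.* Put $Y=Y(T)$ and $N=|Y|$. For every induced subgraph $T'$ of $T$, we have $Y(T')\subseteq Y\cap V(T')$.

**Phase 1: remove the deep vertices of unlocked components.** Let $H$ be the subgraph of $T$ induced by its small vertices. Let $D$ be the set of deep vertices in unlocked components of $H$. Choose a maximal set $W\subseteq D$ whose vertices have pairwise distance at least four in $H$. The brooms $N[w]$, for $w\in W$, are disjoint and non-adjacent.

We make these brooms run one at a time. Let $U$ be the union of those already treated, and let $w$ be the next centre. The component of $H-U$ containing $w$ has a vertex that is free in $T-U$. Indeed, either it is an untouched unlocked component of $H$, or it has a vertex adjacent to $U$, whose degree in $T-U$ is at most two.

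Use (F2) in $T-U$ to make $w$ free, and lift these moves by Lemma 3. The earlier brooms keep running. Since $w$ has no neighbour in $U$, it is free in $T$, so its broom runs too. In total, each vertex is recoloured $O(n)$ times.

Now delete all these brooms. Then delete the vertices at distance one from their union in $H$, followed by those at distance two. Each vertex in these two layers has degree at most two when its layer is reached. So each layer splits into at most three independent sets of single-vertex engines.

Let $(T_1,\varphi_1)$ be the result. At most seven applications of Lemma 3 give

$$m(T,\varphi)=O\bigl(m(T_1,\varphi_1)+n\bigr).$$

By the maximality of $W$, all of $D$ has been deleted. The locked components of $H$ and their neighbours are untouched. Hence every vertex of

$$Q=V(T_1)\setminus Y$$

is deep and locked in $T_1$.

If $N=0$, then $T_1$ is empty, since otherwise it is a frozen cubic subgraph. In this case, and whenever $|Y(T_1)|\le N/2$, take $(T',\varphi')=(T_1,\varphi_1)$. Assume from now on that $|Y(T_1)|>N/2$.

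**Phase 2: find many engines.** Let $C$ and $\gamma$ be as in Proposition 8. By (T2), choose $Z_0\subseteq Y\cap V(T_1)$ with $|Z_0|\le N/(8C)$ such that every component of $T_1-Q-Z_0$ has at most $r$ vertices. Here $r$ depends only on $g$, and we may assume $r\ge8C\gamma$. If $N<8C\gamma$, choose $Z_0=\emptyset$.

Call these components *pieces*. A piece $R$ is *active* if moves in $R$, starting from $\varphi_1$, can make a trigger in $R$ free or make a star contained in $R$ run. Triggers and engines now refer to $T_1$. Let $k$ be the number of active pieces, and let $Z$ be the union of $Z_0$ and these pieces.

We check that $T_1$, $\varphi_1$ and $Z$ satisfy the hypotheses of Proposition 8. Suppose a sequence of moves outside $Z$ recolours a trigger, and consider the first such move. All vertices of $Q\cup N(Q)$ are triggers, so $Q$ is still locked at that moment. The trigger therefore lies in an inactive piece $R$. The outside neighbours of $R$ lie in $Q\cup Z_0$ and have not moved. Thus the moves in $R$ alone make the trigger free, a contradiction. This proves (i).

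A star in $Y(T_1)\setminus Z$ lies in one inactive piece. The outside neighbours of that piece never move, so the star never runs. This proves (ii).

If $N\ge8C\gamma$, Proposition 8 gives

$$\frac N2<C\left(\frac N{8C}+rk+\gamma\right)\le\frac N4+Crk.$$

Hence

$$k\ge\frac{N}{4Cr}. \tag{6}$$

If $N<8C\gamma$, then $N\le r$, so (6) still holds unless $k=0$. In that remaining case, $g>2$ and $Z=\emptyset$. The set $Q$ is then locked in every colouring reachable from $\varphi_1$. One of these is $\beta|_{T_1}$, in which no vertex is locked. So $Q$ is empty, $T_1$ has at most $r$ vertices, and $m(T_1,\varphi_1)\le4^r$. We take $T'$ empty.

We may therefore assume (6). In every active piece, perform a sequence of at most $4^r$ moves witnessing that it is active. Distinct pieces are non-adjacent, so these sequences do not interfere. They also preserve the freedom of a trigger, and the running of a star, in any other piece.

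We obtain one colouring in which each active piece has a chosen vertex lying in a running engine. The chosen vertices are distinct and belong to $Y$. Engines are connected, have at most ten vertices, and contain only vertices of degree at most five. So each of our $k$ engines meets or is adjacent to only boundedly many of the others.

Select a constant fraction of them that are pairwise disjoint and non-adjacent, and delete them to obtain $(T',\varphi')$. By (6), this deletes at least $\varepsilon N$ vertices of $Y$, for a suitable $\varepsilon\in(0,\frac12]$ depending only on $g$. Lemma 3 gives

$$m(T_1,\varphi_1)\le4^r+K\bigl(m(T',\varphi')+1\bigr).$$

This proves the lemma. ∎

Let $\alpha$ be a colouring in the component of $\beta$ for part (a), or a colouring with no frozen cubic subgraph for part (b). In both cases $(G,\alpha)$ is admissible. Repeated application of Lemma 9 reaches the empty graph after $t=O_g(\log n)$ rounds. Therefore

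$$m(G,\alpha)\le(2K')^t\,n=n^{O_g(1)}.$$

The distance from $\alpha$ to $\beta$ is at most $n\cdot m(G,\alpha)$, which proves both diameter bounds. Finally, no colouring with a frozen cubic subgraph can reach $\beta$. So the component in part (b) is exactly as stated. This proves Theorem 2, and hence Theorem 1. ∎

## References

1. V. Bartier, N. Bousquet, C. Feghali, M. Heinrich, B. Moore and T. Pierron, Recoloring planar graphs of girth at least five, *SIAM J. Discrete Math.* 37 (2023), 332–350; arXiv:2112.00631.
2. N. Bousquet, L. Feuilloley, M. Heinrich and M. Rabie, Short and local transformations between $(\Delta+1)$-colorings, *Innov. Graph Theory* 2 (2025).
3. N. Bousquet and M. Heinrich, A polynomial version of Cereceda's conjecture, *J. Combin. Theory Ser. B* 155 (2022).
4. N. Bousquet and G. Perarnau, Fast recoloring of sparse graphs, *European J. Combin.* 52 (2016).
5. D. W. Cranston, List-recoloring of sparse graphs, *European J. Combin.* 105 (2022).
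6. Q. Deschamps, C. Feghali, F. Kardoš, C. Legrand-Duchesne and T. Pierron, Strengthening a theorem of Meyniel, arXiv:2201.07595.
7. C. Feghali, Reconfiguring colorings of graphs with bounded maximum average degree, *J. Combin. Theory Ser. B* 147 (2021).
8. C. Feghali, M. Johnson and D. Paulusma, A reconfigurations analogue of Brooks' theorem and its consequences, *J. Graph Theory* 83 (2016).
9. J. R. Gilbert, J. P. Hutchinson and R. E. Tarjan, A separator theorem for graphs of bounded genus, *J. Algorithms* 5 (1984).
10. R. J. Lipton and R. E. Tarjan, Applications of a planar separator theorem, *SIAM J. Comput.* 9 (1980).
11. B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.
12. R. Thomas and B. Walls, Three-coloring Klein bottle graphs of girth five, *J. Combin. Theory Ser. B* 92 (2004).
13. C. Thomassen, Grötzsch's 3-color theorem and its counterparts for the torus and the projective plane, *J. Combin. Theory Ser. B* 62 (1994).
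14. R. Zheng and J. Lu, The diameter of recoloring graphs under a maximum average degree bound, arXiv:2609.32688 (2026).
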